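\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}
\newcommand{\DA}{\mathrm{DA}}
\newcommand{\TDA}{\mathrm{TDA}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\bp}{\operatorname{bp}}
\newcommand{\Loss}{\operatorname{Loss}}
\newcommand{\Gain}{\operatorname{Gain}}
\newcommand{\eps}{\varepsilon}

\title{Asymptotic Efficiency and Stability\\ with Exact Strategy-Proofness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When students' preferences are correlated, Deferred Acceptance (DA) can lose a constant share of welfare, while Pareto-efficient mechanisms such as Immediate Acceptance (IA) can create order $n^2$ blocking pairs. The known remedy, due to Che and Tercieux, gives up strategy-proofness. We show that no such sacrifice is needed. Running DA after a simple lottery on priorities is exactly strategy-proof, creates at most $4B$ blocking pairs per student in expectation, and comes arbitrarily close to first-best welfare in large markets as the parameter $B$ grows. With additive utility the loss is at most $1/\log B+o(1)$. These guarantees hold for every priority profile and require no knowledge of the preference distribution. They identify the exact threshold: first-best welfare is attainable with any unbounded number of blocking pairs per student, and in general with no bounded number. The result extends to large quotas and heterogeneous tastes.
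\end{abstract}

\section{Introduction}

A school district would like to give students schools they like, to respect their priorities, and to make honest reporting safe. No mechanism does all three exactly. Student-proposing Deferred Acceptance (DA) is stable and strategy-proof but inefficient \citep{gale1962}. Top Trading Cycles (TTC) is efficient and strategy-proof but unstable. Immediate Acceptance (IA) is efficient under truthful reports, but it is both unstable and manipulable \citep{as2003}.

How much is at stake depends on preferences. When they are independent and uniform, \citet{ortega2026} shows that IA and DA both have expected average rank asymptotic to $\log n$, so that IA gains nothing at first order. But families tend to agree about which schools are good, and then this equivalence fails. \citet{ct2019} show that when schools differ in quality, DA is inefficient and TTC is unstable even asymptotically. They propose DA with a circuit breaker, which is asymptotically efficient and asymptotically stable. Their mechanism is not strategy-proof: truth-telling is only an approximate Bayesian equilibrium.

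This leaves a basic question. Under correlated preferences, can an exactly strategy-proof mechanism place students as well as IA, or any other mechanism, while almost respecting priorities? We show that it can, whatever the priorities are.

We study markets with $n$ students and $n$ schools in which a student's utility depends on the quality of her school and on an independent taste shock. Qualities and priorities are arbitrary. Our mechanism, \emph{Thinned Deferred Acceptance} (TDA), has one parameter $B>1$. Each student $i$ draws a lottery number $p_i\in[1/B,1]$ whose logarithm is uniformly distributed. Her priority at each school is then \emph{honored} with probability $p_i$. Each school moves its unhonored students to the back of its priority order, and DA is run.

TDA inherits strategy-proofness from DA. We prove that it has at most $4Bn$ blocking pairs in expectation, measured against the true priorities. We also prove that its welfare converges to the first best whenever $B$ tends to infinity with $B=o(n)$. Since $B$ may grow arbitrarily slowly, the number of blocking pairs is barely more than linear, whereas asymptotic stability in the sense of Che and Tercieux asks only for $o(n^2)$.

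Neither approximation can be removed. In a market with two tiers of schools, every matching with at most $Bn$ blocking pairs loses welfare of order at least $1/B$. In the same market, every Pareto-efficient matching, including those of IA and TTC, has order $n^2$ blocking pairs.

To see why thinning helps, consider why DA fails. Every seat is filled under every matching, so welfare depends only on whether students have high taste shocks for the schools they attend. When good schools are scarce, competition raises their admission standards until a typical winner qualifies for only a few of them. She takes one because it is good, although it may suit her poorly. Welfare is lost exactly when a student has \emph{some, but few} options at the best quality she can reach.

Suppose that a student qualifies for $D$ good schools. After thinning, about $p_iD$ remain. If $p_iD$ is much smaller than one, she probably has none and moves to a lower tier. If it is much larger than one, she has many and picks one that suits her. The harmful case requires $p_i$ to be of order $1/D$. We know nothing about $D$ except that it does not depend on $p_i$, but this is enough: $\log p_i$ is spread over an interval of length $\log B$, so the harmful case has probability $O(1/\log B)$.

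Counting blocking pairs needs a different idea. Every blocking pair of TDA must be unhonored, so a fixed matching with $N$ blocking pairs survives with probability at most $e^{-N/B}$. A union bound over all $n!$ matchings would give $N=O(Bn\log n)$. To remove the logarithm, we thin the market a second time, by one half. This multiplies the probability that a matching is stable by at least $2^{-n}e^{N/(2B)}$. Since no market has more than exponentially many stable matchings \citep{kow2018,pp2021}, it follows that $N=O(Bn)$.

In the Appendix, we extend the result to heterogeneous tastes and to any quotas that are small relative to the market. We also show that, when priorities are independent across schools, a deterministic variant matches the $1/B$ lower bound up to logarithmic factors.

\paragraph{Positioning in the Literature}
\citet{wilson1972}, \citet{knuth1976} and \citet{pittel1989} establish DA's logarithmic average rank in uniform markets, and \citet{ortega2026} extends it to IA for arbitrary priorities. \citet{akl2017} show how sharply competition worsens DA's placements. One response is to Pareto-improve on DA \citep{kesten2010}, which lowers the order of its average rank \citep{ozz2026}. No such improvement is strategy-proof \citep{apr2009}. TDA avoids this impossibility because it does not Pareto-dominate DA: it changes who wins the good seats.

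The closest paper is \citet{ct2019}, from which we take the utility model and the goals of asymptotic efficiency and stability. Their main model has finitely many quality tiers and independently drawn priorities. We replace approximate Bayesian incentives by dominant strategies, allow arbitrary qualities and priorities, and find the smallest order of blocking pairs compatible with first-best welfare. \citet{ct2018} show that Pareto-efficient mechanisms attain this first best asymptotically, so it is also the welfare of truthful IA in their markets.

Several of our tools come from elsewhere. \citet{an2020} show that a single tie-breaking lottery greatly improves placements at popular schools when priorities are entirely coarse. The number $p_i$ plays the role of such a lottery when there are no ties to break. Randomizing over a logarithmic range of scales is a familiar device in prior-free mechanism design \citep[e.g.,][]{hr2008}. We describe DA through the menu it offers each student \citep[see][]{ght2023}, and we use the absence of large empty rectangles in a random bipartite graph as in \citet{lee2017}.

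\section{Model and Main Result}
\label{sec:model}

There is a set $I$ of students and a set $S$ of schools. Until Section~\ref{sec:quotas}, $|I|=|S|=n$ and each school has one seat. A problem specifies a strict preference $\succ_i$ for each student and a strict priority order $\triangleright_s$ for each school. A matching $\mu$ assigns a distinct school $\mu_i$ to each student. We write
\[
\rk_i(s)=1+|\{t\in S:t\succ_i s\}|,
\qquad
\overline{\rk}(\mu)=\frac1n\sum_{i\in I}\rk_i(\mu_i).
\]
A pair $(i,s)$ \emph{blocks} $\mu$ if $s\succ_i\mu_i$ and $i$ has higher priority at $s$ than the student assigned there. A matching without blocking pairs is \emph{stable}. We write $\bp(\mu)$ for the number of blocking pairs, always computed with the true priorities $\triangleright$.

In DA, students apply down their lists, and each school holds its highest-priority applicant so far and rejects the others. The outcome is stable for the priorities used. For $B>1$, the mechanism $\TDA_B$ is defined as follows.
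\begin{enumerate}
\item Each student $i$ independently draws $\theta_i$ uniformly from $[0,1]$ and receives the number $p_i=B^{-\theta_i}$.
\item Given these numbers, each pair $(i,s)$ is independently \emph{honored} with probability $p_i$.
\item Each school ranks the students honored at that school above all others, and follows $\triangleright_s$ within each of the two groups. DA is run with these \emph{thinned priorities}.
\end{enumerate}
We also write $\TDA_B$ for the resulting random matching.

Preferences are generated by utilities
\[
u_{is}=U(c_s,\xi_{is}).
\]
The qualities $c_s\in[0,1]$ and the priorities are arbitrary and fixed. The taste shocks $\xi_{is}$ are independent and uniform on $[0,1]$. The function $U:[0,1]^2\to[0,1]$ is continuous and strictly increasing in its second argument. A leading example is $U(c,\xi)=(c+\xi)/2$. The mechanism sees only the students' rankings, and knows neither $U$ nor the qualities.

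Define the welfare loss of a matching by
\begin{equation}\label{eq:loss}
\Loss(\mu)=\frac1n\sum_{i\in I}\bigl[U(c_{\mu_i},1)-u_{i\mu_i}\bigr].
\end{equation}
The sum $\sum_iU(c_{\mu_i},1)$ is the same for all matchings. Hence no matching has average utility exceeding that of $\mu$ by more than $\Loss(\mu)$.

Let $\Gain(\mu)\le\Loss(\mu)$ be the largest increase in average utility obtainable without making any student worse off. A sequence of mechanisms is \emph{asymptotically efficient} if $\E[\Gain]\to0$, and \emph{asymptotically stable} if $\E[\bp]/n^2\to0$. By Markov's inequality, these properties imply the corresponding ones of \citet{ct2019}.

\begin{theorem}\label{thm:main}
The mechanism $\TDA_B$ has the following properties for every $B>1$.
\begin{enumerate}
\item[(i)] It is strategy-proof for every realization of the lottery.
\item[(ii)] For every preference and priority profile with $n\ge n_0$, where $n_0$ is an absolute constant,
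\[
\E[\bp(\TDA_B)]\le4Bn
\qquad\text{and}\qquad
\Prb\bigl(\bp(\TDA_B)>6Bn\bigr)\le e^{-n}.
\]
\item[(iii)] For all qualities and priorities,
\[
\E[\Loss(\TDA_B)]\le\delta_U(B)+r_U(B/n).
\]
The functions $\delta_U$ and $r_U$ depend only on $U$, with $\delta_U(B)\to0$ as $B\to\infty$ and $r_U(z)\to0$ as $z\to0$. If $U$ is concave in $\xi$, one can take $\delta_U(B)=1/\log B$.
\end{enumerate}
\end{theorem}

The theorem also compares placements with those of the rank-minimizing matching, and thus with those of every mechanism, IA included.

\begin{corollary}\label{cor:rank}
Let $B_n\to\infty$ with $B_n=o(n)$. For every sequence of qualities and priority profiles, $\TDA_{B_n}$ is strategy-proof, asymptotically efficient and asymptotically stable. Moreover,
\[
\E\bigl[\overline{\rk}(\TDA_{B_n})\bigr]
\le
\E\Bigl[\min_\nu\overline{\rk}(\nu)\Bigr]+o(n).
\]
\end{corollary}

When quality differences force the minimum average rank to be of order $n$, as in Section~\ref{sec:tiers}, the ratio of the two expectations tends to one. When all qualities are equal, preferences are independent and uniform. Conditional on the lottery, TDA is then DA with fixed priorities, so its expected average rank is asymptotic to IA's by \citet{ortega2026}.

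\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

We use two known results.
\begin{itemize}
\item[(F1)] For any fixed priorities, DA is strategy-proof for students, including when they may declare schools unacceptable \citep{df1981,roth1982}.
\item[(F2)] There is an absolute constant $C$ such that every one-to-one problem with $n$ students and $n$ schools has at most $3.55^n+C$ stable matchings \citep{pp2021}.
\end{itemize}
The lottery does not depend on the reports, so part~(i) follows from (F1).

\subsection{Counting blocking pairs}
\label{sec:blocking}

Fix a problem and condition on the numbers $(p_i)$. For $H\subseteq I\times S$, call a matching \emph{$H$-stable} if it is stable for the thinned priorities that result when exactly the pairs in $H$ are honored. Let $\mathcal B(\mu)$ be the set of pairs that block $\mu$ under the true priorities. We make two observations.
\begin{itemize}
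\item[(a)] If $\mu$ is $H$-stable, then $H\cap\mathcal B(\mu)=\emptyset$. Indeed, an honored student stays above everyone she outranks under $\triangleright_s$.
\item[(b)] If $\mu$ is $H$-stable, it remains so when a pair $(i,s)$ with $s\ne\mu_i$ is removed from $H$. Indeed, the removal can only lower $i$ at $s$, and it leaves the relative order of all other students unchanged.
\end{itemize}
Now let $H$ be the random set of honored pairs. Obtain $H'$ from $H$ by deleting each element independently with probability $1/2$.

\begin{lemma}\label{lem:halving}
For every matching $\mu$,
\[
e^{\bp(\mu)/(2B)}\,\Prb(\mu\text{ is $H$-stable})
\le
2^n\,\Prb(\mu\text{ is $H'$-stable}).
\]
\end{lemma}

\begin{proof}
Write $\mathcal B=\mathcal B(\mu)$. By (a) and independence across pairs,
\[
\Prb(\mu\text{ is $H$-stable})
=
\Prb\bigl(\mu\text{ is $(H\setminus\mathcal B)$-stable}\bigr)
\prod_{(i,s)\in\mathcal B}(1-p_i).
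\]
The same identity holds for $H'$ with $p_i/2$ in place of $p_i$. We compare the factors separately.

Given $H$, with probability at least $2^{-n}$ no pair $(i,\mu_i)$ is deleted. By (b),
\[
\Prb\bigl(\mu\text{ is $(H\setminus\mathcal B)$-stable}\bigr)
\le
2^n\,\Prb\bigl(\mu\text{ is $(H'\setminus\mathcal B)$-stable}\bigr).
\]
Since $p_i\ge1/B$, we also have
\[
1-p_i\le(1-p_i/2)^2\le e^{-1/(2B)}(1-p_i/2).
\]
Multiplying these inequalities proves the lemma.
\end{proof}

The outcome of $\TDA_B$ is $H$-stable. Summing Lemma~\ref{lem:halving} over all matchings and applying (F2) gives
\begin{equation}\label{eq:moment}
\E\bigl[e^{\bp(\TDA_B)/(2B)}\bigr]
\le
2^n\,\E\bigl|\{\mu:\mu\text{ is $H'$-stable}\}\bigr|
\le
2^n(3.55^n+C).
\end{equation}
Because $7.1<e^2$, the right side is at most $e^{2n}$ for $n\ge n_0$. The bound does not depend on $(p_i)$, so it holds unconditionally. Jensen's inequality gives the first claim of part~(ii), and Markov's inequality gives the second.

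\subsection{Students assigned where they are honored}
\label{sec:honored}

For $\eps\in(0,1)$, define
\[
\omega(\eps)=\max_c\,\bigl[U(c,1)-U(c,1-\eps)\bigr],
\qquad
\eta(\eps)=\min_{c,\ \xi\le1-\eps/2}\bigl[U(c,\xi+\eps/2)-U(c,\xi)\bigr].
\]
By compactness, $\eta(\eps)>0$, and $\omega(\eps)\to0$ as $\eps\to0$. Let $\mu$ be the outcome of $\TDA_B$. Call student $i$ \emph{mismatched} if $\xi_{i\mu_i}\le1-\eps$. Her term in \eqref{eq:loss} is at most one if she is mismatched and at most $\omega(\eps)$ otherwise.

Fix a student $i$. Her \emph{menu} $M$ is the set of schools $s$ that she would obtain if she listed only $s$ and were honored there, with the other students' reports and lottery outcomes held fixed. When she lists only $s$, it is irrelevant whether she is honored elsewhere. Thus $M$ is determined by the other students' data. In particular, it is independent of $p_i$, of the set of schools at which $i$ is honored, and of her taste shocks.

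\begin{lemma}\label{lem:menu}
If $i$ is honored at $\mu_i$, then $\mu_i$ is her favorite among the schools in $M$ at which she is honored.
\end{lemma}

\begin{proof}
If $i$ found only $\mu_i$ acceptable, she could obtain it by submitting her actual list. By (F1), she then also obtains it by listing only $\mu_i$. Hence $\mu_i\in M$. If she is honored at another school $t\in M$, she can obtain $t$ by listing only $t$, so (F1) implies that she prefers $\mu_i$ to $t$.
\end{proof}

The next lemma explains the choice of lottery. It says that, whatever the independent events being thinned, it is unlikely that exactly one survives.

\begin{lemma}\label{lem:scale}
For any finite family of fixed numbers $a_s\in[0,1]$,
\[
\E\Bigl[\sum_sp_ia_s\prod_{t\ne s}(1-p_ia_t)\Bigr]\le\frac1{\log B}.
\]
\end{lemma}

\begin{proof}
Let $f(p)=1-\prod_s(1-pa_s)$. The expression in brackets is $p_if'(p_i)$, and $p_i$ has density $1/(p\log B)$ on $[1/B,1]$. The expectation therefore equals $[f(1)-f(1/B)]/\log B$.
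\end{proof}

Condition on $M$, and write $\eta=\eta(\eps)$. For $j=1,\dots,\lceil1/\eta\rceil$, let
\[
M_j=\{s\in M:U(c_s,1-\eps)\ge(j-1)\eta\}.
\]
Suppose that $i$ is mismatched and honored at $s=\mu_i$, and choose $j$ with $u_{is}\in[(j-1)\eta,j\eta]$. Then $s\in M_j$. Any other school $t\in M_j$ with $\xi_{it}>1-\eps/2$ satisfies
\[
u_{it}>U(c_t,1-\eps)+\eta\ge j\eta\ge u_{is}.
\]
By Lemma~\ref{lem:menu}, $i$ is honored at no such school. Given $p_i$, the probability of all this for a given $j$ is at most
\[
\sum_{s\in M_j}p_i\prod_{t\in M_j\setminus\{s\}}(1-p_i\eps/2).
\]
Applying Lemma~\ref{lem:scale} with $a_s=\eps/2$ and summing over $j$,
\[
\Prb(i\text{ is mismatched and honored at }\mu_i)
\le\frac{2\lceil1/\eta\rceil}{\eps\log B}.
\]
Hence students who are honored at their assigned schools contribute at most
\begin{equation}\label{eq:delta}
\delta_U(B)=\inf_{0<\eps<1}
\left\{\omega(\eps)+\frac{2\lceil1/\eta(\eps)\rceil}{\eps\log B}\right\}
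\end{equation}
to $\E[\Loss(\mu)]$. This quantity tends to zero as $B\to\infty$.

If $U$ is concave in $\xi$, the same lemmas give a sharper bound. Let $\phi_s=U(c_s,\cdot)$ and $a_s(u)=\Prb(u_{is}>u)$. The function $\phi_s$ is absolutely continuous, and for almost every $\xi$,
\[
\phi_s(1)-\phi_s(\xi)\le\phi_s'(\xi)(1-\xi)=\phi_s'(\xi)\,a_s(\phi_s(\xi)).
\]
By Lemma~\ref{lem:menu}, given $M$ and $p_i$, the expected loss of $i$ from assignments at which she is honored is at most
\begin{align*}
&\sum_{s\in M}p_i\int_0^1\bigl[\phi_s(1)-\phi_s(\xi)\bigr]
\prod_{t\in M\setminus\{s\}}\bigl(1-p_ia_t(\phi_s(\xi))\bigr)\,d\xi\\
&\qquad\le
\int_0^1\sum_{s\in M}p_ia_s(u)\prod_{t\in M\setminus\{s\}}\bigl(1-p_ia_t(u)\bigr)\,du,
\end{align*}
where we substituted $u=\phi_s(\xi)$ in each term. Lemma~\ref{lem:scale}, applied for each $u$, bounds the expectation of the right side by $1/\log B$.

\subsection{Students assigned where they are not honored}
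\label{sec:unhonored}

By uniform continuity, the qualities can be partitioned into $K=K(\eps)$ classes, depending only on $U$ and $\eps$, such that
\begin{equation}\label{eq:classes}
U(c',1-\eps/2)\ge U(c,1-\eps)
\qquad\text{whenever $c$ and $c'$ are in the same class.}
\end{equation}
Call a pair $(i,s)$ \emph{strong} if it is honored and $\xi_{is}>1-\eps/2$. Given $(p_i)$, pairs are strong independently, each with probability at least $\eps/(2B)$. There are at most $4^n$ choices of $X\subseteq I$ and $Y\subseteq S$. Therefore, except with probability at most $4^ne^{-3n}\le e^{-n}$,
\begin{equation}\label{eq:rectangle}
|X|\,|Y|\ge6Bn/\eps
\quad\Longrightarrow\quad
X\times Y\text{ contains a strong pair.}
\end{equation}

Fix a class. Let $X$ be the set of mismatched students who are assigned to a school in this class and are not honored there. Let $Y$ be the set of their schools. Suppose that $(i,s)\in X\times Y$ is strong. Then $i$ prefers $s$ to $\mu_i$ by \eqref{eq:classes}, and she outranks the unhonored student at $s$ under the thinned priorities. This contradicts the stability of DA for those priorities.

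Since $|Y|=|X|$, property \eqref{eq:rectangle} gives $|X|<\sqrt{6Bn/\eps}$. We sum over classes and use $e^{-n}\le B/n$. Students who are not honored at their assigned schools then contribute at most $r_U(B/n)$ to $\E[\Loss(\mu)]$, where
\[
r_U(z)=\inf_{0<\eps<1}\left\{\omega(\eps)+K(\eps)\sqrt{6z/\eps}+z\right\}.
\]
This quantity tends to zero as $z\to0$. Adding it to the bound from Section~\ref{sec:honored} proves part~(iii) and completes the proof of Theorem~\ref{thm:main}.

\subsection{From utilities to ranks}
\label{sec:ranks}

Only the last claim of Corollary~\ref{cor:rank} still needs proof. Let
\[
G_i(u)=\frac1n\bigl|\{s:u_{is}>u\}\bigr|,
\qquad
G(u)=\E[G_i(u)],
\qquad
\Delta=\frac1n\sum_{i\in I}\sup_u|G_i(u)-G(u)|.
\]
Then $\rk_i(s)=1+nG_i(u_{is})$, and $G$ does not depend on $i$.

Fix $\eps$ and write $\eta=\eta(\eps)$. Each $u_{is}$ falls in a given interval of length $\eta$ with probability at most $\eps$, so $G$ varies by at most $\eps$ on such an interval. Take a grid on $[0,1]$ with $J=\lceil1/\eta\rceil+1$ points and mesh at most $\eta$. At each grid point, $G_i$ has variance at most $1/(4n)$. Since $G_i$ and $G$ are monotone,
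\begin{equation}\label{eq:empirical}
\E[\Delta]\le\eps+\frac{J}{2\sqrt n}.
\end{equation}

Let $g=\frac1n\sum_sG(U(c_s,1))$. The function $G$ is nonincreasing and satisfies $|G(u)-G(u')|\le\eps+|u-u'|/\eta$. Hence every matching $\nu$ satisfies
\[
g-\Delta
\le\frac{\overline{\rk}(\nu)-1}{n}
\le g+\Delta+\eps+\frac{\Loss(\nu)}{\eta}.
\]
Apply the upper bound to $\TDA_{B_n}$ and the lower bound to the rank-minimizing matching. By Theorem~\ref{thm:main} and \eqref{eq:empirical}, their expected average ranks differ by at most $(3\eps+o(1))n$. Since $\eps$ is arbitrary, Corollary~\ref{cor:rank} follows.

\section{A two-tier market}
\label{sec:tiers}

Theorem~\ref{thm:main} relaxes both stability and efficiency. The simplest correlated market shows that both relaxations are needed, even for a planner who knows all utilities and ignores incentives.

Let $n$ be a multiple of eight and let $U(c,\xi)=(c+\xi)/2$. Half of the schools are \emph{top} schools, with quality one, and the others have quality zero. Priority orders are uniformly random, independent across schools and independent of the shocks.

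\begin{theorem}\label{thm:lower}
In the two-tier market, both of the following hold with probability tending to one.
\begin{enumerate}
\item[(i)] For every integer $B$ with $4\le B\le n/32$, every matching $\mu$ with $\bp(\mu)\le Bn$ has $\Loss(\mu)\ge2^{-12}/B$.
\item[(ii)] Every Pareto-efficient matching has at least $2^{-24}n^2$ blocking pairs.
\end{enumerate}
\end{theorem}

Half of the students envy every top school. To avoid many blocking pairs, a large share of these schools must go to students near the head of their priority orders. Few of those students have a very high shock for that particular school. Appendix~\ref{app:lower} gives the proof, with no attempt to optimize the constants.

Theorems~\ref{thm:main} and~\ref{thm:lower} determine the threshold exactly. No mechanism with a bounded number of blocking pairs per student has vanishing loss in this market. With any unbounded allowance, a strategy-proof mechanism has vanishing loss in every market of our model.

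The contrast is also visible in ranks. Here $G(u)=1-u$, so by \eqref{eq:empirical} all matchings simultaneously satisfy
\[
\overline{\rk}(\mu)/n=1/4+\Loss(\mu)+o(1)
\]
in probability. TDA attains the optimal average rank $(1/4+o(1))n$ with, for instance, $O(n\log\log n)$ blocking pairs. DA exceeds this average rank by a constant factor. IA and TTC cannot beat it at first order, and they have order $n^2$ blocking pairs.

\section{Extensions}
\label{sec:extensions}

\subsection{Independent priorities}
\label{sec:independent}

TDA spreads its lottery over many scales because it does not know how many good schools a student qualifies for. When priorities are independent across schools, this precaution is unnecessary. Number the students $1,\dots,n$. For an integer $1\le B\le n$, let $\DA^{\mathrm{top}}_B$ be DA run after each school has reordered its $B$ highest-priority students by their numbers, smallest first. The rest of each priority order is unchanged.

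\begin{theorem}\label{thm:independent}
The mechanism $\DA^{\mathrm{top}}_B$ is deterministic and strategy-proof, and every school belongs to fewer than $B$ blocking pairs. If $U(c,\xi)=(c+\xi)/2$, there are at most $K$ distinct qualities, and priorities are independent and uniformly random, then
\[
\E\bigl[\Loss(\DA^{\mathrm{top}}_B)\bigr]\le\frac{8K(1+\log B)^2}{B}.
\]
\end{theorem}

In the two-tier market, this matches Theorem~\ref{thm:lower}(i) up to a factor of order $(\log B)^2$. The mechanism behaves like a serial dictatorship in which each student has about $B$ schools to choose from. The proof is in Appendix~\ref{app:independent}.

\subsection{Many-to-one matching and heterogeneous tastes}
\label{sec:quotas}

Actual schools have many seats, and students differ systematically, for example in where they live. Let the schools have positive quotas summing to $n$, and let $q$ be the largest quota. A pair $(i,s)$ blocks a matching if $i$ prefers $s$ to her school and outranks some student assigned to $s$. Let
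\[
u_{is}=U(x_i,c_s,\xi_{is}),
\]
where the student types $x_i$ and school characteristics $c_s$ are arbitrary points of fixed compact metric spaces. As before, $U$ is continuous, takes values in $[0,1]$ and is strictly increasing in $\xi$. In \eqref{eq:loss}, replace $U(c_{\mu_i},1)$ by $U(x_i,c_{\mu_i},1)$. The definition of TDA is unchanged.

\begin{theorem}\label{thm:quotas}
In this model, Theorem~\ref{thm:main} holds with $r_U(Bq/n)$ in place of $r_U(B/n)$. Suppose further that $B\to\infty$ and $Bq/n\to0$.
\begin{enumerate}
\item[(i)] If $U$ does not depend on the student's type, the expected average utility of $\TDA_B$ is within $o(1)$ of the first best.
\item[(ii)] If $c_s\in[0,1]$ and $U$ is strictly increasing in $c$, then $\TDA_B$ is asymptotically efficient.
\end{enumerate}
\end{theorem}

A suitable $B$ exists whenever $q=o(n)$, that is, whenever no single school holds a fixed share of all seats. When students disagree systematically about which kinds of school are better, the theorem still shows that the loss from taste shocks vanishes. It does not claim that types of students are then allocated efficiently to types of schools, which priorities may prevent. Appendix~\ref{app:quotas} gives the proof.

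\section{Conclusion}

Correlated preferences create a first-order welfare gap between DA and efficient mechanisms such as IA. We have shown that closing this gap requires no sacrifice of strategy-proofness and only a slowly growing number of blocking pairs per student. A district can keep DA and change only the priorities that it feeds into the algorithm.

Our results are asymptotic, and the guarantee for arbitrary priorities improves slowly with $B$. For additive utility, the best loss that a strategy-proof mechanism can guarantee with $O(Bn)$ blocking pairs lies between the orders $1/B$ and $1/\log B$. We have nearly closed this gap for independent priorities and finitely many tiers. For arbitrary priorities, the optimal rate remains open.

\appendix

\section{Proof for the two-tier market}
\label{app:lower}

For an integer $B$ with $4\le B\le n/32$, let $t=32B$. Call the $t$ highest-priority students at a school its \emph{head}. Each exceptional event below has probability exponentially small in $n$, uniformly in $B$, so a union bound covers all values of $B$.

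\begin{lemma}\label{lem:head}
Except with exponentially small probability, every matching with at most $Bn$ blocking pairs assigns at least $n/4$ top schools to students in their heads.
\end{lemma}

\begin{proof}
Fix a set $L$ of $n/2$ students. Call a top school \emph{deficient} for $L$ if its head contains fewer than $t/4$ members of $L$. By Hoeffding's inequality for sampling without replacement \citep{hoeffding1963}, this has probability at most $e^{-t/8}$, independently across schools. Since $t\ge128$, the probability that some $L$ has at least $n/8$ deficient schools is at most
\[
2^n\,2^{n/2}\,e^{-tn/64}\le e^{-0.9n}.
\]

Suppose that this does not occur. Given a matching with at most $Bn$ blocking pairs, let $L$ be the set of students not assigned to top schools. Almost surely, each of them prefers every top school to her own. A top school that is not deficient, and whose student lies outside its head, therefore belongs to at least $t/4=8B$ blocking pairs. There are at most $n/8$ such schools and fewer than $n/8$ deficient ones. The remaining top schools number at least $n/4$.
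\end{proof}

For part~(i), consider the pairs $(i,s)$ in which $s$ is a top school, $i$ is in its head, and $\xi_{is}>1-1/(8t)$. Their number is binomial with mean $n/16$. By the Chernoff bound, it is less than $n/8$ except with probability $e^{-n/48}$. Lemma~\ref{lem:head} then shows that, in every matching $\mu$ with $\bp(\mu)\le Bn$, at least $n/8$ students have $\xi_{i\mu_i}\le1-1/(8t)$. Each of them loses at least $1/(16t)$. Hence
\[
\Loss(\mu)\ge\frac1{128t}=\frac{2^{-12}}{B}.
\]

For part~(ii), take $n$ large and $B=\lfloor2^{-23}n\rfloor$, so that $t/n\le2^{-18}$ and $Bn\ge2^{-24}n^2$. Suppose that a Pareto-efficient matching has at most $Bn$ blocking pairs. Like every Pareto-efficient matching, it is the outcome of a serial dictatorship for some order of the students \citep{as1998}. Let $k=3n/8$, and consider the first $k$ students in that order. They take distinct top schools, forming a set $Y$, and two things are true of them.
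\begin{itemize}
\item Each prefers her school to all $n/8$ top schools outside $Y$.
\item By Lemma~\ref{lem:head}, at least $n/4-n/8=n/8$ of them are in the heads of their schools.
\end{itemize}

There are at most $2^n(n/2)^k2^k$ ways to choose $k$ students, assign them distinct top schools, and mark $n/8$ of them. For a fixed choice, the first condition has probability at most $(8/n)^k$. Independently, the marked students all lie in the heads of their schools with probability $(t/n)^{n/8}$. The expected number of such configurations is therefore at most
\[
2^n\,8^k\,(t/n)^{n/8}
\le2^{\,n+9n/8-18n/8}
=2^{-n/8}.
\]
This proves Theorem~\ref{thm:lower}.

\section{Proof for independent priorities}
\label{app:independent}

Strategy-proofness follows from (F1). If $(i,s)$ blocks the outcome under the true priorities, the reordering at $s$ must have reversed $i$ and the student assigned there. Both are then among its first $B$ students, so $s$ belongs to fewer than $B$ blocking pairs.

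For $\eps\in(0,1]$, let $\beta(\eps)$ be the expected fraction of students whose shock at their assigned school is at most $1-\eps$. Put
\[
z=\frac{3\log(eB)}{\eps B}.
\]
We claim that $\beta(\eps)\le5Kz$. We may assume $z<1/2$, as the claim is otherwise trivial. Let $k=\lceil zn\rceil$.

In this proof, call $(i,s)$ \emph{strong} if $i$ is among the first $B$ students at $s$ and $\xi_{is}>1-\eps$. Fix a set $X$ of $k$ students and a school $s$. Let $Z$ be the number of members of $X$ among its first $B$ students. The expectation of a convex function of a sample sum is no larger without replacement than with replacement \citep[Theorem~4]{hoeffding1963}. Hence $s$ forms no strong pair with $X$ with probability
\[
\E\bigl[(1-\eps)^Z\bigr]\le(1-\eps k/n)^B\le(eB)^{-3}.
\]
These events are independent across schools. Since $k/n\ge z\ge1/B$, there are at most $(en/k)^{2k}\le(eB)^{2k}$ choices of $k$ students and $k$ schools. Thus, except with probability at most $(eB)^{-k}\le1/B$, every such choice contains a strong pair.

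On that event, suppose that $2k$ students have shocks at most $1-\eps$ at assigned schools of the same quality. Let $X$ be the $k$ of them with the smallest numbers, and let $Y$ be the schools of the other $k$. Take a strong pair $(i,s)\in X\times Y$. Student $i$ prefers $s$ to her school. After the reordering she also outranks the student at $s$, who either lies outside the first $B$ or has a larger number. This contradicts stability for the reordered priorities. Consequently,
\[
\beta(\eps)\le\frac{2Kk}{n}+\frac1B\le2K\Bigl(z+\frac1n\Bigr)+\frac1B\le5Kz,
\]
where we used $1/n\le1/B\le z$. Integrating,
\[
\E[\Loss]
=\frac12\int_0^1\beta(\eps)\,d\eps
\le\frac1{2B}+\frac{15K\log(eB)}{2B}\int_{1/B}^1\frac{d\eps}{\eps}
\le\frac{8K(1+\log B)^2}{B}.
\]
This proves Theorem~\ref{thm:independent}.

\section{Proof for many-to-one markets and heterogeneous tastes}
\label{app:quotas}

Fact (F1) holds with quotas. For (F2), split each school into numbered seats that share its priority order, and let students rank the seats of a school consecutively by number. Seating each school's students in priority order maps stable matchings injectively to stable matchings of this one-to-one problem of size $n$. See \citet[Chapter~5]{rs1990} for both statements. The bound in (F2) therefore continues to apply.

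Observations (a) and (b) of Section~\ref{sec:blocking} hold unchanged, and a matching still consists of $n$ pairs. Hence Lemma~\ref{lem:halving} and \eqref{eq:moment} hold as well.

Section~\ref{sec:honored} treats one student at a time and uses only (F1) about DA. It applies once the maximum and minimum defining $\omega$ and $\eta$ also range over student types. In Section~\ref{sec:unhonored}, compactness gives finitely many classes of school characteristics for which \eqref{eq:classes} holds for every student type. Property \eqref{eq:rectangle} holds because there are at most $n$ schools. The only change is that $|Y|\ge|X|/q$, which gives $|X|<\sqrt{6Bqn/\eps}$. Thus
\[
\E[\Loss(\TDA_B)]\le\delta_U(B)+r_U(Bq/n).
\]

If $U$ does not depend on student types, then $\sum_iU(c_{\mu_i},1)$ is the same for all matchings, because all seats are filled. This proves part~(i).

For part~(ii), fix $\alpha,\gamma\in(0,1)$. By compactness and strict monotonicity, there is $\eps>0$ such that
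\[
U(x,c-\gamma,1)<U(x,c,1-\eps)
\qquad\text{for all $x$ and all $c\in[\gamma,1]$.}
\]
Let $\mu$ be the outcome of $\TDA_B$, and let $\beta$ be its fraction of mismatched students. Each of them loses at least $\eta(\eps)$, so $\beta\le\Loss(\mu)/\eta(\eps)$.

Let $\nu$ be any matching that makes no student worse off. Every student who is not mismatched must have $c_{\nu_i}>c_{\mu_i}-\gamma$. Total quality is the same under both matchings, so
\[
\frac1n\sum_i|c_{\nu_i}-c_{\mu_i}|
=\frac2n\sum_i(c_{\mu_i}-c_{\nu_i})_+
\le2(\gamma+\beta).
\]
By uniform continuity and boundedness, there is $\Lambda$, depending only on $U$ and $\alpha$, such that $|U(x,c,1)-U(x,c',1)|\le\alpha+\Lambda|c-c'|$. Student $i$ gains at most $U(x_i,c_{\nu_i},1)-u_{i\mu_i}$ from $\nu$. Therefore
\[
\Gain(\mu)\le\alpha+2\Lambda\Bigl(\gamma+\frac{\Loss(\mu)}{\eta(\eps)}\Bigr)+\Loss(\mu).
\]
Take expectations, and let first $n\to\infty$, then $\gamma\to0$, and finally $\alpha\to0$. This gives $\E[\Gain(\mu)]\to0$ and proves Theorem~\ref{thm:quotas}.

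\end{document}
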